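\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\fH{{\cal H}}
\def\fK{{\cal K}}
\def\fI{{\cal I}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Proof}{\noindent{\bf Proof}. }
\newcommand{\QED}{\ \hfill q.e.d.\par\medskip}
\newcommand{\Step}[1]{\par\medskip\noindent{\it #1}\ }

\newtheorem{Lem}{Lemma}[section]
\newtheorem{The}[Lem]{Theorem}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}

\begin{document}

\title{Optimal strong concavity of the auxiliary function of classical-quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The auxiliary function in the random coding exponent of a
classical-quantum channel is known to be concave for $s>-1$. At every such $s$
we bound its curvature from below in terms of the information variance and the
smaller of the input and output sizes. The bound has the optimal order in both
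quantities, and its best constant is found in the limit of small variance. We
also determine all channels for which concavity is not strict, and the exact
range of the Fujii--Nakamoto--Yanagi trace inequality in each dimension.

\vspace{3mm}
{\bf Running Head:} Optimal strong concavity of the auxiliary function

\section{Introduction}

The way in which the random coding exponent of a channel depends on the rate is
governed by the curvature of its auxiliary function. For a classical channel,
Gallager's function $E_c(p,s)$ has the following properties on $s\geq0$
\cite[Theorem 5.6.3]{Gal}.
\begin{itemize}
\item[(a)] It vanishes at $s=0$, where its slope is the mutual information.
\item[(b)] It is nondecreasing and concave.
\item[(c)] Its second derivative is strictly negative unless the information
density has variance zero.
\end{itemize}
For binary inputs, extremal values of $E_c$ and of its first derivative were
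studied in \cite{GLM,Als}.

For the quantum auxiliary function $E_q(\pi,s)$, concavity was shown for pure
states in \cite{BH} and posed as a problem for general states in
\cite{ON,Hol}. Fujii, Nakamoto and Yanagi \cite{FNY} proved it on $[0,1]$. It
was extended to $s\geq0$ by Cheng and Hsieh \cite{CH} and by Mosonyi and Ogawa
\cite{MO}, and to $-1<s<0$ by Cheng, Gao and Hsieh \cite{CGH}. These theorems
give the sign of the second derivative. Here we ask how small it can be.

Let $V$ be the information variance, and suppose that either the number of
inputs or the output dimension is at most $n$. We prove that for every $s>-1$
\begin{equation}\label{eq:intro}
-\frac{\partial^2E_q(\pi,s)}{\partial s^2}\geq
c(s)\,V\left(\frac{V}{(n-1)\log^2(e+n/V)}\right)^{\max\{s,\,-s/(1+s)\}},
\end{equation}
where $c(s)>0$ depends on $s$ alone. As $V/\log^2n\to0$, the best constant
tends to $1$ for $s\geq0$ and to $(1+s)^{-3}$ for $s<0$. To our knowledge the
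bound is new for classical channels as well.

\section{Quantum reliability function}

A classical-quantum channel assigns to each letter $i\in\{1,\ldots,a\}$ a
density matrix $S_i$ on a Hilbert space $\fH$ of finite dimension $d$. Its
reliability function is the best exponential rate of decay of the error
probability at a given transmission rate $R$. It is at least
$$
\max_\pi\max_{0\leq s\leq1}\,[E_q(\pi,s)-sR]
$$
(see \cite{BH} for pure states and \cite{Ren,LY} in general), where $\pi$ runs
over the input distributions and
$$
E_q(\pi,s)=-\log\Tr\Big(\sum_{i=1}^a\pi_iS_i^{\frac1{1+s}}\Big)^{1+s},
\qquad s>-1.
$$
We regard $\pi$ as part of the channel and write $E(s)=E_q(\pi,s)$. The $S_i$
may be singular. Logarithms are natural and are taken on supports. After
discarding unused letters and shrinking $\fH$, we may assume that all $\pi_i>0$
and that $\bar S=\sum_i\pi_iS_i$ is invertible. The Holevo information and the
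information variance are
$$
\chi=\sum_i\pi_i\Tr S_i(\log S_i-\log\bar S),\qquad
V=\sum_i\pi_i\Tr S_i(\log S_i-\log\bar S)^2-\chi^2.
$$
It is known that $E(0)=0$, $E'(0)=\chi$ and $E''(0)=-V$ \cite{ON,HT}.
Throughout the paper we put $t=1+s$, $A_i=S_i^{1/t}$ and
$$
A=\sum_i\pi_iA_i,\qquad X=\sum_i\pi_iA_i\log A_i,\qquad
Y=\sum_i\pi_iA_i(\log A_i)^2.
$$
The following inequality was proposed in \cite{FYK}, for $-1<s\leq1$, as a
sufficient condition for concavity.

\begin{Prop}[\cite{FNY}]\label{prop:FNY}
For $s\geq0$,
\begin{equation}\label{eq:FNY}
\Tr[A^sY-A^{s-1}X^2]\geq0.
\end{equation}
\end{Prop}

Its proof combines the operator Jensen inequality $Y\geq XA^{-1}X$ with a
rearrangement inequality. Furuichi and Yanagi \cite{FY} gave counterexamples to
trace inequalities of this kind for negative $s$. The later proofs of concavity
use geometric means \cite{CH}, a variational formula \cite{MO} and complex
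interpolation \cite{CGH}.

We return to the Jensen inequality of \cite{FNY}, but keep its remainder and
avoid the rearrangement. This shows that $-E''(s)$ is comparable to a tilted
variance for all $s>-1$. The main difficulty is to pass from the tilted
variance to $V$, because the first is computed in an eigenbasis of $A$ and the
second in an eigenbasis of $\bar S$. We do so by a perturbation estimate whose
constants do not depend on the dimension.

\section{Main Results}

We begin with notation and the auxiliary results used in the proof. Fix $s>-1$
and put
$$
F=\Tr A^t,\qquad R=E'(s),\qquad v=-E''(s).
$$
Let $\fK=\bigoplus_i{\rm supp}\,S_i$ and $B=\bigoplus_iA_i$ on $\fK$. Define
$D:\fK\to\fH$ by $D(\oplus_ix_i)=\sum_i(\pi_iA_i)^{1/2}x_i$. Then
$Df(B)D^*=\sum_i\pi_iA_if(A_i)$, the functions being taken on supports, and
\begin{equation}\label{eq:basic}
DD^*=A,\qquad DB^{-1}D^*\leq I,\qquad 0<B\leq I,\qquad \Tr B^t=a.
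\end{equation}
Matrix entries refer to orthonormal eigenbases of $A$ and $B$, with eigenvalues
$\lambda_j$ and $b_k$. Following Nussbaum and Szko{\l}a \cite{NS}, we work with
probability distributions on the pairs $(j,k)$, namely
$$
p_{jk}=b_k^s|D_{jk}|^2,\qquad q_{jk}=F^{-1}\lambda_j^s|D_{jk}|^2.
$$
We also put
$$
z_{jk}=\log(b_k/\lambda_j)-R,\qquad V_s=\sum q\,z^2,\qquad Z=Fe^{sR},
$$
so that $Zq=e^{-sz}p$. Writing $\circ$ for the entrywise product, we have
$z\circ D=D\log B-(\log A+R)D$. The matrix
$$
W=(z\circ D)D^*=X-A(\log A+R)
$$
is Hermitian. Let $\Delta$ be the derivative of the matrix function $x^s$ at
$A$. It multiplies the $(j,l)$ entry by
$(\lambda_j^s-\lambda_l^s)/(\lambda_j-\lambda_l)$. Here and below, quotients at
equal eigenvalues are understood as limits. Finally, $\|\cdot\|_2$ is the
Hilbert--Schmidt norm.

\begin{Prop}\label{prop:curv}
Put
$$
J=\|A^{s/2}(z\circ D-WA^{-1}D)\|_2^2,\qquad
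w_{jl}=\frac{\lambda_j^t+\lambda_l^t}{2\lambda_j\lambda_l}|W_{jl}|^2,
$$
and $\tau_{jl}=\tanh(tu)/\tanh u$ with $u=\frac12\log(\lambda_j/\lambda_l)$.
For every $s>-1$ we have $\sum qz=0$ and
\begin{eqnarray}
FV_s&=&J+\sum_{j,l}w_{jl},\label{eq:Vs}\\
tFv&=&FV_s+\Tr W\Delta(W)\ =\ J+\sum_{j,l}\tau_{jl}w_{jl}.\label{eq:curv}
\end{eqnarray}
In particular,
\begin{equation}\label{eq:two}
\min\{1,1/t\}\,V_s\leq v\leq\max\{1,1/t\}\,V_s.
\end{equation}
\end{Prop}

\Proof
Differentiation in $s$ gives $A'=-X/t$ and $X'=-(X+Y)/t$. Hence
$-RF=F'=\Tr A^s(A\log A-X)$, which says that $F\sum qz=\Tr A^sW=0$.
Differentiating again,
$$
F''=\Tr A^t(\log A)^2-2\Tr A^s(\log A)X
+\frac1t\big(\Tr A^sY+\Tr X\Delta(X)\big).
$$
Let $\Lambda=\log A+R$ and $\omega=\Tr A^t\Lambda^2-2\Tr A^s\Lambda X$. Since
$Fv=F''+2RF'+R^2F$, we get
$$
tFv=t\omega+\Tr A^sY+\Tr X\Delta(X).
$$
On the other hand $FV_s=\Tr A^sY+\omega$ and
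$\Tr W\Delta(W)=\Tr X\Delta(X)+s\omega$. This proves the first equality in
(\ref{eq:curv}).

The operator $D^*A^{-1}D$ is an orthogonal projection, and
$(z\circ D)D^*A^{-1}D=WA^{-1}D$. Therefore
$$
FV_s=\|A^{s/2}(z\circ D)\|_2^2=J+\sum_{j,l}\lambda_j^s\lambda_l^{-1}|W_{jl}|^2,
$$
and symmetrizing in $j,l$ gives (\ref{eq:Vs}). The second equality in
(\ref{eq:curv}) follows from
$$
\frac{x^t+y^t}{2xy}+\frac{x^s-y^s}{x-y}=\frac{(x^t-y^t)(x+y)}{2xy(x-y)}.
$$
As $\tanh$ is increasing and concave on $[0,\infty)$, each $\tau_{jl}$ lies
between $1$ and $t$. This gives (\ref{eq:two}).
\QED

The term $J=\Tr A^s(Y-XA^{-1}X)$ is the remainder in the Jensen inequality of
\cite{FNY}. For $s\geq0$, the lower bound in (\ref{eq:two}) is also implicit in
the variational argument of \cite{MO}. Note that (\ref{eq:two}) contains the
known concavity of $E$ on $(-1,\infty)$, and that $V_0=V$.

From now on $n$ is an integer with $n\geq2$ and $n\geq\min\{a,d\}$.

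\begin{Lem}\label{lem:mom}
For every $s>-1$ we have $R\geq0$, $Z\leq1$ and
$$
\sum pe^{z}\leq ne^{-R},\qquad \sum pe^{-tz}\leq Ze^R\leq n.
$$
Moreover $V=O(\log^2n)$, with an absolute constant.
\end{Lem}

\Proof
By Jensen's inequality and (\ref{eq:basic}),
$$
e^{-R}\leq\sum qe^{-z-R}=F^{-1}\Tr A^tDB^{-1}D^*\leq1.
$$
Next, $\sum pe^{z+R}=\Tr(D^*A^{-1}D)B^t\leq\min\{a,d\}$, because
$D^*A^{-1}D$ is a projection of rank $d$. Also
$\sum pe^{-tz}=e^{tR}\Tr A^tDB^{-1}D^*\leq e^{tR}F=Ze^R$.

Concavity gives $Fe^{(s-s')R}\leq e^{-E(s')}$ for every $s'>-1$. Taking $s'=0$
gives $Z\leq1$. For $s'<0$ we have $e^{-E(s')}\leq d$, since the corresponding
matrix $A$ is at most $I$. We also have
$e^{-E(s')}\leq\sum_i\pi_i^{1+s'}\leq a$, by the subadditivity of
$M\mapsto\Tr M^{1+s'}$ on positive matrices. Letting $s'\to-1$ gives
$Ze^R\leq n$.

At $s=0$ these bounds yield $p(|z|>x)\leq\min\{1,2ne^{-x}\}$. Integrating
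against $2x\,dx$ gives the last assertion.
\QED

\begin{Prop}[\cite{AY}]\label{prop:AY}
Matrices $T,\tilde T$ of the same size satisfy
$\|\,|T|-|\tilde T|\,\|_2\leq\sqrt2\,\|T-\tilde T\|_2$, where
$|T|=(T^*T)^{1/2}$.
\end{Prop}

Fix a positive definite operator $N$ on $\fK$. For a surjective
$T:\fK\to\fH$ with singular value decomposition $T=\sum_j\mu_ju_j\xi_j^*$, we
define a positive measure $\nu_T$ on $\mathbb R$ by
$$
\int f\,d\nu_T=\sum_j\big\langle T^*u_j,\,f(\log N-\log\mu_j^2)\,T^*u_j\big\rangle.
$$

\begin{Lem}\label{lem:transfer}
Let $T,\tilde T:\fK\to\fH$ be surjective. Put $\delta=\|T-\tilde T\|_2$ and
$\eta=\int x^2d\nu_{\tilde T}$. Then for $K\geq2$,
$$
\Big(\int\min\{x^2,K^2\}\,d\nu_T\Big)^{1/2}\leq(K+9+6\log K)\,\delta+\sqrt{3\eta}.
$$
\end{Lem}

\Proof
Write $\tilde T=\sum_l\tilde\mu_l\tilde u_l\tilde\xi_l^*$. By Proposition
\ref{prop:AY}, applied to the two operators and to their adjoints,
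\begin{equation}\label{eq:AY}
\sum_{j,l}(\mu_j-\tilde\mu_l)^2|\langle\xi_j,\tilde\xi_l\rangle|^2\leq2\delta^2,
\qquad
\sum_{j,l}(\mu_j-\tilde\mu_l)^2|\langle u_j,\tilde u_l\rangle|^2\leq2\delta^2.
\end{equation}
Divide $\mathbb R$ into consecutive intervals of length $2\log K$. Let $\fI_j$
be the union of the interval containing $\log\mu_j^2$ and its two neighbours.
Let $Q_j$ and $Q_j^-$ project onto the span of those $\tilde u_l$ for which
$\log\tilde\mu_l^2$ lies in $\fI_j$ and below $\fI_j$, respectively. Let
$P_j^+$ project onto the span of those $\tilde\xi_l$ for which it lies above
$\fI_j$. Then
$$
e_j:=T^*u_j-\tilde T^*Q_ju_j
=(I-P_j^+)(T-\tilde T)^*u_j+P_j^+T^*u_j+\tilde T^*Q_j^-u_j.
$$
If $\log\tilde\mu_l^2\notin\fI_j$, then
$\min\{\mu_j,\tilde\mu_l\}\leq|\mu_j-\tilde\mu_l|/(K-1)$. By (\ref{eq:AY}), both
$\sum_j\|P_j^+T^*u_j\|^2$ and $\sum_j\|\tilde T^*Q_j^-u_j\|^2$ are therefore at
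most $2\delta^2/(K-1)^2$. Thus
\begin{equation}\label{eq:ej}
K\Big(\sum_j\|e_j\|^2\Big)^{1/2}\leq(K+4\sqrt2)\,\delta.
\end{equation}

Put $\Xi=(\log N)\tilde T^*-\tilde T^*\log(\tilde T\tilde T^*)$, so that
$\|\Xi\|_2^2=\eta$. With $f(x)=\min\{|x|,K\}$ we have
\begin{eqnarray*}
&&\|f(\log N-\log\mu_j^2)T^*u_j\|\\
&\leq&K\|e_j\|+\|(\log N-\log\mu_j^2)\tilde T^*Q_ju_j\|\\
&\leq&K\|e_j\|+\|\Xi Q_ju_j\|
+\|\tilde T^*(\log(\tilde T\tilde T^*)-\log\mu_j^2)Q_ju_j\|.
\end{eqnarray*}
Group together the indices $j$ having the same $\fI_j$. Each group contributes
at most $\|\Xi Q_j\|_2^2$ to $\sum_j\|\Xi Q_ju_j\|^2$, and each real number
lies in at most three distinct $\fI_j$. Hence this sum is at most $3\eta$.

For the last term, suppose that $\log\tilde\mu_l^2\in\fI_j$. Then
$x=\log(\tilde\mu_l/\mu_j)$ satisfies $|x|\leq2\log K$, and the inequality
$|x|\leq(1+|x|)|1-e^{-x}|$ gives
$$
\tilde\mu_l\,|\log(\tilde\mu_l^2/\mu_j^2)|\leq2(1+2\log K)|\tilde\mu_l-\mu_j|.
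$$
By (\ref{eq:AY}), the last term has $\ell^2$ norm in $j$ at most
$2\sqrt2(1+2\log K)\delta$. Adding these two estimates to (\ref{eq:ej})
completes the proof.
\QED

The next lemma concerns an arbitrary positive definite matrix $A$, with
$\Delta$ defined as before. It is needed only for the best constant.

\begin{Lem}\label{lem:matrix}
Let $s>0$, $0\leq M\leq A$ and $W\geq\ell M-\kappa A$, where $W$ is Hermitian
and $\ell,\kappa\geq0$. Then
$$
\Tr W\Delta(W)\geq t\ell^2\Tr M^t-(\ell^2+2s\ell\kappa)\Tr A^sM.
$$
\end{Lem}

\Proof
Put $\Psi=\Delta$ if $s\leq1$, and $\Psi(C)=sA^{(s-1)/2}CA^{(s-1)/2}$ if $s>1$.
In both cases $\Psi(A)=sA^s$ and $\Psi$ preserves positivity. For $s\leq1$ the
latter is the operator monotonicity of $x^s$. Moreover $\Psi$ multiplies
entries by positive numbers not exceeding those of $\Delta$, because
$\sinh(su)/\sinh u\geq s$ for $s>1$. Hence
\begin{eqnarray*}
\Tr W\Delta(W)\ \geq\ \Tr W\Psi(W)&\geq&2\ell\Tr W\Psi(M)-\ell^2\Tr M\Psi(M)\\
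&\geq&\ell^2\Tr M\Psi(M)-2s\ell\kappa\Tr A^sM.
\end{eqnarray*}
It remains to show that $\Tr A^sM+\Tr M\Psi(M)\geq t\Tr M^t$.

If $s\leq1$, operator concavity gives
$M^s\leq A^s+\Delta(M-A)=(1-s)A^s+\Delta(M)$. Thus
$A^s+\Psi(M)\geq M^s+sA^s\geq tM^s$, which suffices.

If $s>1$, use an eigenbasis of $M$, with eigenvalues $m_j$. We have
$(A^\rho)_{jj}\geq m_j^\rho$ for all $\rho>0$, by operator monotonicity when
$\rho\leq1$ and by Jensen's inequality when $\rho\geq1$. Hence
$\Tr A^sM\geq\Tr M^t$, and keeping only diagonal terms gives
$\Tr M\Psi(M)=s\sum_{j,l}m_jm_l|(A^{(s-1)/2})_{jl}|^2\geq s\Tr M^t$.
\QED

We can now give the precise form of (\ref{eq:intro}). Put
$$
r=\max\Big\{s,\frac{-s}{1+s}\Big\},\qquad
\gamma_s=\max\Big\{1,\frac1{(1+s)^3}\Big\},
$$
$$
\Phi_{n,s}(V)=V\left(\frac V{(n-1)\log^2(e+n/V)}\right)^r\qquad(V>0).
$$

\begin{The}\label{thm:main}
{\rm (i)} For each compact subset of $(-1,\infty)$ there is a constant $c>0$
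such that
$$
-E''(s)\geq c\,\Phi_{n,s}(V)
$$
for all $s$ in this subset, all $n\geq2$, and all channels with
$\min\{a,d\}\leq n$ and $V>0$.

\noindent{\rm (ii)} Let $\Gamma_{n,s}(V)$ be the infimum of $-E''(s)$ over all
channels with $\min\{a,d\}\leq n$ and information variance $V>0$. For each
fixed $s>-1$,
$$
\Gamma_{n,s}(V)=(1+o(1))\,\gamma_s\,\Phi_{n,s}(V)
\qquad\mbox{as }\ V/\log^2n\to0.
$$
\end{The}

The limit in (ii) covers $V\to0$ with $n$ fixed as well as $n\to\infty$ with
$V$ fixed.

\medskip
\Proof
For $L\geq2$ write $\beta=(n-1)e^{-L}$. The function $L\mapsto\beta L^2$
decreases on $[2,\infty)$ from $4(n-1)/e^2$ to $0$. Hence, for
$0<\beta_0\leq1/2$,
\begin{equation}\label{eq:large}
\beta\geq\beta_0\quad\mbox{implies}\quad\beta L^2\geq\beta_0\log^2n.
\end{equation}
In Steps 1--4 we assume that
\begin{equation}\label{eq:hyp}
v\leq\gamma_s\,\beta L^2e^{-rL}
\end{equation}
and prove two statements.
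\begin{itemize}
\item[(A)] $V=O(\beta L^2)$, with a constant depending only on an upper bound
for $r$.
\item[(B)] For fixed $s$, we have $V\leq(1+o(1))\beta L^2$ along every sequence
of channels and parameters $n,L$ with $\beta\to0$.
\end{itemize}

\Step{Step 1. Proof of (A).}
Put $y=z$ if $s\geq0$ and $y=-tz$ if $s<0$, so that $sz=ry$. Lemma
\ref{lem:mom} and (\ref{eq:two}) give
\begin{equation}\label{eq:y}
\sum pe^y\leq n,\qquad \sum pe^{-ry}y^2\leq V_s\leq(1+r)v.
\end{equation}
We apply Lemma \ref{lem:transfer} to
$$
T=DB^{s/2},\qquad\tilde T=(e^RA)^{s/2}D,\qquad N=e^{-R}B^t.
$$
Here $|T_{jk}|^2=p_{jk}$, $|\tilde T_{jk}|^2=Zq_{jk}$ and
$\delta^2=\sum p(1-e^{-ry/2})^2$. Since $\tilde T\tilde T^*=e^{sR}A^t$, the
measure $\nu_{\tilde T}$ is the distribution of $tz$ under $Zq$. Thus
$\eta=t^2ZV_s=O(v)$.

The operators $T$ and $B^t$ do not depend on $s$: they are the operators $D$
and $B$ belonging to $s=0$. So $\nu_T$ is the distribution of the variable $z$
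at $s=0$, translated by $\chi-R$. It is a probability measure with variance
$V$. Lemma \ref{lem:mom}, used at $0$ and at $s$, gives
\begin{equation}\label{eq:tails}
\int e^xd\nu_T\leq ne^{-R}\leq n,\qquad\int e^{-x}d\nu_T\leq e^R\leq n/Z.
\end{equation}

The function $(e^{ry/2}-1)/y$ is nonnegative and nondecreasing on $\mathbb R$.
Hence (\ref{eq:y}) gives, for every $\ell>0$,
\begin{equation}\label{eq:split}
\sum_{y\leq\ell}p(1-e^{-ry/2})^2\leq(1+r)\frac{ve^{r\ell}}{\ell^2},\qquad
\sum_{y>\ell}p(1-e^{-ry/2})^2\leq ne^{-\ell}.
\end{equation}
Taking $\ell=L$ we find $\delta^2=O(\beta)$. If $\delta>1/2$, then $\beta$ is
bounded below, and (A) follows from (\ref{eq:large}) and $V=O(\log^2n)$. If
$\delta\leq1/2$, then $Z=\|\tilde T\|_2^2\geq1/4$, so that
$\int e^{|x|}d\nu_T\leq5n$. Put $K=L+\sqrt L$. For $|x|\geq K$ we have
$x^2\leq K^2e^{|x|-K}$, and Lemma \ref{lem:transfer} yields
\begin{equation}\label{eq:master}
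V\leq\int x^2d\nu_T\leq\big((K+9+6\log K)\delta+O(\sqrt v)\big)^2+5nK^2e^{-K}.
\end{equation}
This proves (A).

\Step{Step 2. Reduction of (B).}
The case $s=0$ is trivial, so let $r>0$. As $\beta\to0$ we have $L\to\infty$,
$\delta\to0$, $Z\to1$ and $v=o(\beta)$. By (\ref{eq:master}) it suffices to
prove $\delta^2\leq(1+o(1))\beta$. Put
$$
h=L^{1/4},\qquad H=L^{1/2},\qquad\Omega=\{(j,k):|y_{jk}-L|\leq h\}.
$$
The first bound of (\ref{eq:split}) with $\ell=L-h$ and the second with
$\ell=L+h$ give $\delta^2\leq p(\Omega)+o(\beta)$. So we must show that
\begin{equation}\label{eq:goal}
p(\Omega)\leq(1+o(1))\beta.
\end{equation}
We shall use that $\sum|p-Zq|\leq2\delta\to0$. Since $\sum qz^2\to0$, this
implies that $z\to0$ in $p$-probability.

\Step{Step 3. Proof of (\ref{eq:goal}) for $s<0$.}
Call a pair $(j,l)$ near if $|\log(\lambda_j/\lambda_l)|\leq H$, and far
otherwise. Let $W^0$ be $W$ with its far entries replaced by zero, and let
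$U=A^{s/2}W^0A^{-1}$. On far pairs $\tau_{jl}\to1$ uniformly. The orthogonal
decomposition used for (\ref{eq:Vs}), together with (\ref{eq:curv}), gives
\begin{equation}\label{eq:far}
\|A^{s/2}(z\circ D)-UD\|_2^2=J+\sum_{\rm far}w_{jl}\leq(1+o(1))\,tFv.
\end{equation}
Eventually $e^R\leq4n\leq8\beta e^L\leq e^L$. As $1/t=1+r$, on $\Omega$ we then
have $b_k=\lambda_je^{R+z_{jk}}\leq\varepsilon\lambda_j$, where
$\varepsilon=e^{-rL+h/t}$. Using $DB^{-1}D^*\leq I$ we obtain
\begin{eqnarray*}
\sum_\Omega|(UD)_{jk}|^2&\leq&\varepsilon\sum_j\lambda_j(UDB^{-1}D^*U^*)_{jj}
\ \leq\ \varepsilon\sum_{j,l}\lambda_j|U_{jl}|^2\\
&\leq&\varepsilon e^H\sum_{j,l}\lambda_l|U_{jl}|^2
\ =\ \varepsilon e^H\sum_{\rm near}w_{jl}\ \leq\ \varepsilon e^HFv.
\end{eqnarray*}
Since $\varepsilon e^H\to0$, this and (\ref{eq:far}) show that
$\sum_\Omega qz^2\leq(1+o(1))tv$. On $\Omega$ we have $|z|\geq(L-h)/t$, so
$$
\sum_\Omega pe^{-ry}\leq q(\Omega)\leq(1+o(1))\frac{t^3v}{L^2}
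\leq(1+o(1))\beta e^{-rL}.
$$
Also $\sum_\Omega pe^y\leq n-1+o(1)$, by (\ref{eq:y}) and because $y\to0$ in
$p$-probability. H\"older's inequality now gives
$$
p(\Omega)\leq\Big(\sum_\Omega pe^y\Big)^{\frac r{1+r}}
\Big(\sum_\Omega pe^{-ry}\Big)^{\frac1{1+r}}\leq(1+o(1))\beta.
$$

\Step{Step 4. Proof of (\ref{eq:goal}) for $s>0$.}
Now $r=s$, $y=z$, $\gamma_s=1$ and $F=Ze^{-sR}\leq1$. If $R\geq H$, Lemma
\ref{lem:mom} gives $p(\Omega)\leq ne^{-H-L+h}=o(\beta)$. So we may assume that
$R<H$.

For $\theta\in[0,H)$ and $g\in\mathbb Z$ put $c_g=\theta+gH$. Let $P_g$, $Q_g$
and $Q'_g$ be the spectral projections for the interval $[c_g,c_g+H)$ of
$$
\log B-R,\qquad\log A,\qquad\log A+L,
$$
respectively. Put $G_g=Q'_gDP_g$ and $M_g=G_gG_g^*$, so that
$0\leq M_g\leq AQ'_g$ and $G_gB^{s/2}=Q'_gTP_g$. If $\theta$ is chosen
uniformly at random, two numbers at distance $x$ fall into different intervals
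with probability at most $x/H$. Also $\sum q|z|\leq\sqrt{V_s}$. By Markov's
inequality we can therefore fix $\theta$ so that both
\begin{equation}\label{eq:shift}
\Big(1-\frac{3h}H\Big)p(\Omega)\leq\sum_g\|G_gB^{s/2}\|_2^2,\qquad
\zeta:=\sum_g\|Q_g\tilde T(I-P_g)\|_2^2\leq3\sqrt{V_s}.
\end{equation}

We first estimate $\sum_g\Tr M_g^t$. On the entries of $G_g$ we have
$z\geq L-H$. Hence $\sigma:=\sum_g\Tr A^sM_g$ satisfies
\begin{equation}\label{eq:sigma}
(L-H)^2\sigma\leq FV_s\leq tFv.
\end{equation}
Fix $g$ and put $x=c_g-L$. Then $\log B-x\geq LP_g-e^xB^{-1}$ and
$$
W=D(\log B-x)D^*-A(\log A+R-x).
$$
On the range of $Q'_g$ we have $x\leq\log A\leq x+H$. With (\ref{eq:basic})
this gives
$$
Q'_gWQ'_g\geq LM_g-3HAQ'_g.
$$
The multipliers defining $\Delta$ are positive, so $\Tr W\Delta(W)$ is at least
the sum of the contributions of the blocks $Q'_gWQ'_g$. We apply Lemma
\ref{lem:matrix} to each block. By (\ref{eq:curv}) and (\ref{eq:sigma}),
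$$
tFv\geq tL^2\sum_g\Tr M_g^t-\big(L^2+6sLH-(L-H)^2\big)\sigma.
$$
The subtracted term is $O(H/L)Fv$, again by (\ref{eq:sigma}). Thus
$\sum_g\Tr M_g^t\leq(1+o(1))\beta e^{-sL}$, that is,
\begin{equation}\label{eq:Mt}
(n-1)^{s/t}\Big(\sum_g\Tr M_g^t\Big)^{1/t}\leq(1+o(1))\beta.
\end{equation}
By (\ref{eq:shift}) it remains to deduce that
$\sum_g\|G_gB^{s/2}\|_2^2\leq(1+o(1))\beta$.

\smallskip
{\it Suppose that $d\leq n$.} Let $\rho$ be the rank of the orthogonal sum
$\sum_gM_g$. Since $B\leq I$,
$$
\sum_g\|G_gB^{s/2}\|_2^2\leq\sum_g\Tr M_g
\leq\rho^{s/t}\Big(\sum_g\Tr M_g^t\Big)^{1/t}.
$$
If $n>L$, then $\rho\leq n=(1+o(1))(n-1)$. If $n\leq L$, then $\Tr A\geq1$
shows that $A$ has an eigenvalue at least $1/L$. A nonzero row of $G_g$ has
$\lambda_j\leq e^{H-L}$, which is eventually smaller than $1/L$. So in this
case $\rho\leq n-1$. In both cases (\ref{eq:Mt}) gives the claim.

\smallskip
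{\it Suppose that $a\leq n$.} The projection $\Pi_g=D^*A^{-1}Q_gD$ satisfies
$Q'_gD\Pi_g=Q'_gQ_gD=0$. Therefore
\begin{equation}\label{eq:dec}
G_gB^{s/2}=G_g(I-\Pi_g)P_gB^{s/2}-Q'_gD\,(I-P_g)\Pi_g\,P_gB^{s/2}.
\end{equation}
For the second term we use the operator norm bounds
$\|Q'_gD\|^2\leq e^{c_g+H-L}$ and $\|P_gB^{s/2}\|^2\leq e^{s(c_g+H+R)}$,
together with
$$
\|(I-P_g)\Pi_g\|_2^2=\|Q_gA^{-1/2}D(I-P_g)\|_2^2
\leq e^{-sR-tc_g}\|Q_g\tilde T(I-P_g)\|_2^2.
$$
The squared Hilbert--Schmidt norms of the second terms thus sum to at most
$e^{tH-L}\zeta$. This is $o(\beta)$, because $e^{-L}\leq\beta$ and
$\zeta=O(Le^{-sL/2})$.

For the first term we use H\"older's inequality for Schatten norms, with
$\frac12=\frac1{2t}+\frac s{2t}$, and then for the sum over $g$. We also use
Jensen's inequality in the form $\Tr(PCP)^{t/s}\leq\Tr PC^{t/s}$, valid for a
projection $P$ and $C\geq0$. This gives
$$
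\sum_g\|G_g(I-\Pi_g)P_gB^{s/2}\|_2^2\leq\Big(\sum_g\Tr M_g^t\Big)^{1/t}
\Big(\sum_g\Tr(I-\Pi_g)P_gB^t\Big)^{s/t}.
$$
The last sum equals $a-\sum_{\Omega'}pe^{z+R}$, where $\Omega'$ consists of the
pairs $(j,k)$ lying in one of the blocks $Q_gDP_g$. The set $\Omega'$ has
$Zq$-measure $Z-\zeta\to1$, and hence $p(\Omega')\to1$. Since $R\geq0$ and
$z\to0$ in $p$-probability, the last sum is at most $n-1+o(1)$. The claim now
follows from (\ref{eq:Mt}), (\ref{eq:dec}) and the triangle inequality. This
completes the proof of (B).

\Step{Step 5. The lower bounds.}
Let $V>0$, and suppose that $V=\alpha\beta L^2$ with $L\geq2$ and a constant
$\alpha$. If (\ref{eq:hyp}) fails, then
\begin{equation}\label{eq:final}
v>\gamma_s\,\alpha^{-1-r}\,V\Big(\frac V{(n-1)L^2}\Big)^r,
\qquad\mbox{where}\quad\frac{e^L}{L^2}=\frac{\alpha(n-1)}V.
\end{equation}
For (i), take $\alpha$ larger than the constant in (A), and so large that the
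equation $V=\alpha\beta L^2$ always has a solution $L\geq2$. This is possible
since $V=O(\log^2n)$. Then (\ref{eq:hyp}) fails by (A). Moreover
$L=O(\log(e+n/V))$, and (\ref{eq:final}) gives (i).

For (ii), fix any $\alpha>1$ and let $V/\log^2n\to0$. The equation eventually
has a solution, and $\beta\to0$ by (\ref{eq:large}). Hence $L\to\infty$ and
$L/\log(e+n/V)\to1$. By (B), the inequality (\ref{eq:hyp}) eventually fails.
Letting $\alpha\downarrow1$ in (\ref{eq:final}) gives
$\Gamma_{n,s}(V)\geq(1-o(1))\gamma_s\Phi_{n,s}(V)$.

\Step{Step 6. The upper bound in (ii).}
Let $a=d=n$, let $\pi$ be uniform, and put
$$
(\omega_1,\ldots,\omega_n)=\frac{(1,e^{-L},\ldots,e^{-L})}{1+\beta}.
$$
For $s\geq0$, let $S_i$ be the pure state given by the vector
$(\sqrt{\omega_j}\,\varrho^{ij})_{j=1}^n$, where $\varrho$ is a primitive
$n$-th root of unity. Then $A={\rm diag}(\omega_j)$, and $-E$ equals
$\log(1+(n-1)e^{-tL})$ up to an affine function of $s$.

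For $s<0$, let the $S_i$ be the diagonal matrices given by the cyclic shifts of
$(\omega_j)$. Then $-E$ equals $t\log(1+(n-1)e^{-L/t})$ up to an affine
function of $s$.

In both cases, differentiating twice gives
$$
V=\frac{\beta L^2}{(1+\beta)^2},\qquad
v=\frac{\gamma_s\,\beta L^2e^{-rL}}{(1+\beta e^{-rL})^2}.
$$
If $V$ is prescribed and $V/\log^2n\to0$, then by continuity and
(\ref{eq:large}) the first equation has a solution with $\beta\to0$. For this
solution $v=(1+o(1))\gamma_s\Phi_{n,s}(V)$.
\QED

The theorem yields the quantum form of property (c) on the whole range of $s$.
It also bounds the distance between the Holevo information $E'(0)$ and the
critical rate $E'(1)$.

\begin{Cor}
If $V>0$, then $E''(s)<0$ for all $s>-1$, and
$$
E'(0)-E'(1)\geq\frac{c\,V}{\log(e+n/V)}
$$
with an absolute constant $c>0$. We have $V=0$ if and only if
$$
S_i=CP_i\quad(i=1,\ldots,a),\qquad\sum_i\pi_iP_i=\kappa I
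$$
for a positive definite matrix $C$, projections $P_i$ commuting with $C$, and a
number $\kappa>0$. In that case $E(s)=-s\log\kappa$.
\end{Cor}

\Proof
Let $V>0$. Theorem \ref{thm:main}(i) gives $E''<0$. With $\ell=\log(e+n/V)$ we
have $\Phi_{n,s}(V)\geq Ve^{-3\ell s}$ on $[0,1]$, and integration gives the
stated inequality.

If $V=0$, then at $s=0$ we have $b_k=e^\chi\lambda_j$ whenever $D_{jk}\neq0$.
Thus $DB=CD$ with $C=e^\chi\bar S$. This means that $S_i=CP_i$, where $P_i$ is
the support projection of $S_i$. Since $S_i$ is Hermitian, $P_i$ commutes with
$C$. Averaging over $i$ gives $\sum_i\pi_iP_i=e^{-\chi}I$. Conversely, the
stated form gives $A=\kappa C^{1/t}$ and $\kappa\Tr C=1$, so that
$F=\kappa^s$ and $V=0$.
\QED

The projections need not commute with each other. An example is given by three
lines in $\mathbb R^2$ at angles of $60^\circ$, with equal weights.

Finally we determine how far Proposition \ref{prop:FNY} itself extends.

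\begin{The}
Let $s>-1$ and $d\geq2$. The inequality (\ref{eq:FNY}) holds for all channels
with output dimension $d$ if and only if
$$
s\geq-\tfrac12\quad(d=2),\qquad\qquad s\geq0\quad(d\geq3).
$$
\end{The}

\Proof
The range $s\geq0$ is Proposition \ref{prop:FNY}. Put $\varphi(x)=x(\log x)^2$
with $\varphi(0)=0$, and let $d=2$ and $s\geq-1/2$. The function
$-x\log x+(1-x)\log(1-x)$ is concave on $[0,1/2]$ and vanishes at both ends, so
it is nonnegative there. Since $1/t\leq2$, it follows that
$\varphi(x^{1/t})\geq\varphi((1-x)^{1/t})$ for $0\leq x\leq1/2$. Thus $\varphi$
is nonincreasing on the spectrum of each $A_i$. For a unit vector $u$,
Chebyshev's sum inequality gives
$$
\|A_i(\log A_i)u\|^2=\langle u,A_i\varphi(A_i)u\rangle
\leq\langle u,A_iu\rangle\langle u,\varphi(A_i)u\rangle.
$$
By the triangle and Cauchy--Schwarz inequalities,
$\|Xu\|^2\leq\langle u,Au\rangle\langle u,Yu\rangle$. We apply this to the
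eigenvectors of $A$, multiply by $\lambda_j^{s-1}$ and sum over $j$. The result
is (\ref{eq:FNY}).

Conversely, let $s<0$ and $a=d$. Take $S_d$ invertible and
$\pi_d=\varepsilon$. Let $u$ be the normalized sum of two orthonormal
eigenvectors of $A_d$ with eigenvalues $x_1>x_2$. Let $S_1,\ldots,S_{d-1}$ be
the pure states of an orthonormal basis of $u^\perp$, with equal weights. Then
$X=\varepsilon A_d\log A_d$ and $Y=\varepsilon\varphi(A_d)$. As
$\varepsilon\to0$, one eigenvalue of $A$ is asymptotic to
$\varepsilon(x_1+x_2)/2$, and its eigenvector tends to $u$. The other
eigenvalues tend to $1/(d-1)$. Since $t<1$,
$$
\varepsilon^{-t}\Tr[A^sY-A^{s-1}X^2]\longrightarrow
-\frac14\Big(\frac{x_1+x_2}2\Big)^{s-1}(x_1-x_2)\big(\varphi(x_1)-\varphi(x_2)\big).
$$
So (\ref{eq:FNY}) fails for small $\varepsilon$ whenever
$\varphi(x_1)>\varphi(x_2)$. If $d\geq3$, we can take both $x_1$ and $x_2$
small, and $\varphi$ is strictly increasing on $(0,e^{-2})$. If $d=2$ and
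$s<-1/2$, we take $x_1=(1-x)^{1/t}$ and $x_2=x^{1/t}$ with $x$ small. Then
$t^2\varphi(x_1)\sim x^2$, whereas $t^2\varphi(x_2)=x^{1/t}(\log x)^2=o(x^2)$.
\QED

\vspace{5mm}
To sum up, for every $s>-1$ the least curvature of $E_q(\pi,\cdot)$ compatible
with a given information variance is asymptotic to $\gamma_s\Phi_{n,s}(V)$ as
$V/\log^2n\to0$. This value is approached by pure-state channels when $s>0$ and
by classical symmetric channels when $s<0$. When $V$ has its largest possible
order $\log^2n$, Theorem \ref{thm:main}(i) still applies, but we have not
determined the best constant.

\end{document}
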